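\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{conv}[lemma]{Convention}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\begin{frontmatter}
\title{Separable asymptotic cones of homogeneous and roughly homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a homogeneous geodesic space with one separable asymptotic cone is quasi-isometric to a nilpotent Lie group, and that all its asymptotic cones are isometric to the same Carnot group. No local compactness is assumed, so the result applies to every group with every generating set. We then show that homogeneity cannot be weakened to uniform bilipschitz homogeneity, even for cubic graphs. The examples answer a question of Benjamini on roughly transitive graphs.
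\end{abstract}
\end{frontmatter}

\section{Introduction}

An asymptotic cone records the shape of a metric space along one sequence of scales tending to infinity. The notion comes from Gromov's work on groups of polynomial growth~\cite{Gr}. Van den Dries and Wilkie~\cite{vDW}, who gave the general definition, asked whether a finitely generated group with one locally compact cone is virtually nilpotent.

Sisto~\cite{Si} proved that a separable asymptotic cone is proper. He also proved that if the cones of a space are separable for all scaling factors in a range $[\nu_1,\nu_2]$ with $\nu_1\ll\nu_2$, and the cone at $\nu_2$ is homogeneous, then that cone is finite dimensional. He deduced that a finitely generated group with such a range of separable cones is virtually nilpotent. Sapir~\cite{Sa} later showed, using a theorem of Hrushovski~\cite{Hr1}, that one cone is enough; see also~\cite{BGT}. A theorem of Tessera and Tointon~\cite{TT} extends this to locally finite vertex-transitive graphs.

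These single-scale results all measure the size of balls, by counting or by a Haar measure. Our main theorem needs no finiteness assumption.

\begin{thm}\label{main:thm}
Let $Y$ be a geodesic metric space whose isometry group acts coboundedly. Suppose that one asymptotic cone of $Y$ is separable. Then
\begin{enumerate}
\item $Y$ is quasi-isometric to a simply connected nilpotent Lie group;
\item all asymptotic cones of $Y$ are isometric to one Carnot group, endowed with a subFinsler Carnot--Carath\'eodory metric.
\end{enumerate}
\end{thm}

For example, $Y$ can be the Cayley graph of an arbitrary group with respect to an arbitrary generating set. A Carnot group is its own asymptotic cone, so the theorem determines exactly which separable spaces are cones of homogeneous geodesic spaces. (We count a point as a Carnot group.)

The main step holds regardless of growth. It is based on Hrushovski's quasi-homomorphism theorem for approximate subgroups~\cite{Hr2}.

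\begin{thm}\label{lc:thm}
Let $Y$ be a coarsely proper geodesic space whose isometry group acts coboundedly. Then $Y$ is roughly isometric to a compactly generated locally compact group, endowed with a left-invariant metric whose bounded sets are the relatively compact ones.
\end{thm}

Separability of a cone and conclusion (1) of Theorem~\ref{main:thm} are quasi-isometry invariants. One would therefore like to assume only that $Y$ is \emph{roughly transitive}, meaning that any point can be sent to any other by a quasi-isometry of $Y$ with uniform constants. We will show that this is not enough, even if a whole range of cones is separable.

\begin{thm}\label{examples:thm}
There is a constant $L$ for which the following hold.
\begin{enumerate}
\item For every real $\alpha\geq2$ there is an $L$-bilipschitz homogeneous cubic graph in which $|B(x,r)|\asymp r^\alpha$, uniformly in $x$ and $r\geq1$.
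\item There are an $L$-bilipschitz homogeneous cubic graph $X$ and $\nu_1\ll\nu_2$ such that every asymptotic cone of $X$ with scaling factor in $[\nu_1,\nu_2]$ is bilipschitz to $\R^2$, while $X$ does not have polynomial growth and has a non-separable asymptotic cone.
\end{enumerate}
\end{thm}

Benjamini asked whether there is a roughly transitive graph which is not quasi-isometric to any homogeneous metric space (see~\cite{Be,BFT}). Theorems~\ref{main:thm} and~\ref{examples:thm} together give the answer.

\begin{cor}\label{benjamini:cor}
The graphs of Theorem~\ref{examples:thm}(1) with $\alpha\notin\N$, and the graph of Theorem~\ref{examples:thm}(2), are not quasi-isometric to any metric space whose isometry group acts coboundedly.
\end{cor}

The examples come from towers of branched covers of surfaces. Related towers were used to build geodesic spaces of non-integer dimension by Laakso~\cite{La} and by Kleiner and Schioppa~\cite{KS}. The difficulty here is to move a point without losing a constant factor at each level. We measure distortion by rounds of simultaneous flips of triangulations (for which see~\cite{DP}), and we use an elliptic function to construct covers of arbitrarily large degree in which one round lifts to one round.

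\section{Basic notation and definitions}

Balls are closed, and a graph is identified with its vertex set when we count points. A \emph{rough isometry} is a quasi-isometry with multiplicative constant $1$. A space is \emph{coarsely proper} if, for some $r_0$, every bounded set is covered by finitely many balls of radius $r_0$. It is \emph{$L$-bilipschitz homogeneous} if any point can be sent to any other by an $L$-bilipschitz self-bijection.

\begin{conv}
We fix a non-principal ultrafilter on $\N$ and write ${}^*Y$ for the corresponding ultrapower of $Y$. For positive $\mu,\nu\in{}^*\R$, the notation $\mu\ll\nu$ means that $\mu/\nu$ is infinitesimal.
\end{conv}

Let $p\in{}^*Y$ and $\nu\gg1$. On the set of $x\in{}^*Y$ with $d(x,p)/\nu$ finite, the standard part of $d/\nu$ is a pseudometric. The associated metric space is the asymptotic cone $C(Y,p,\nu)$. Quasi-isometries induce bilipschitz maps of cones, and rough isometries induce isometries. If the isometry group of $Y$ acts coboundedly, the cone does not depend on $p$.

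\begin{lemma}\label{cover:lem}
\begin{enumerate}
\item If some cone of $Y$ is separable, there is $N$ such that, for arbitrarily large $r$, some ball of radius $4r$ is covered by $N$ balls of radius $r$.
\item A bounded degree graph whose cones are all separable has polynomial growth.
\end{enumerate}
\end{lemma}

\begin{proof}
If $C(Y,p,\nu)$ is separable, it is proper by~\cite[Theorem 1.1]{Si}. Hence $B(p,4\nu)\subseteq{}^*Y$ is covered by finitely many balls of radius $\nu$, which gives (1).

In the setting of (2), there must then be some $i$ such that every ball of radius $4r$ with $r\geq i$ is covered by $i$ balls of radius $r$. Otherwise a sequence of counterexamples would define $p$ and $\nu$ contradicting the previous paragraph. Iterating this bound gives polynomial growth.
\end{proof}

We will use the \v{S}varc--Milnor lemma in the following form, whose usual proof needs no properness. Suppose that $Y$ is quasi-isometric to a geodesic space, that $G$ acts coboundedly on $Y$ by isometries, and that $o\in Y$. Then for all large $\rho$ the set $\{g:d(o,go)\leq\rho\}$ generates $G$, and the corresponding Cayley graph is quasi-isometric to $Y$ via $g\mapsto go$.

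\section{Locally compact models}

In this section $G$ is a group and $S=S^{-1}\ni1$ is a generating set such that $S^2\subseteq FS$ for some finite $F$. A subset of $G$ is \emph{bounded} if it lies in some $S^n$.

\begin{defn}
A \emph{model} of $(G,S)$ consists of a locally compact group $H$, a compact symmetric conjugation-invariant set $\Delta\ni1$ in $H$, and a map $f:G\to H$ such that
\begin{itemize}
\item[(M1)] $f(xy)\in f(x)f(y)\Delta$ for all $x,y\in G$;
\item[(M2)] a subset of $G$ is bounded if and only if its image is relatively compact.
\end{itemize}
\end{defn}

By (M1) we have $f(1)\in\Delta$, $f(x)^{-1}\in f(x^{-1})\Delta^2$ and $f(x)^{-1}f(y)\in f(x^{-1}y)\Delta$.

\begin{thm}[Hrushovski~\cite{Hr2}; see also {\cite[Theorem 3.25]{KP}}]
Every such pair $(G,S)$ has a model.
\end{thm}

A model only embeds $G$ coarsely in $H$, and $H$ may be much larger than $G$. The next proposition removes the excess. Its first step follows Hrushovski's analysis of the error set in~\cite{Hr2}. The second is the change of topology used for closed approximate subgroups in~\cite{Ma}, and the third uses a version of Schreiber's lemma~\cite{Sc}.

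\begin{prop}\label{model:prop}
There is a model with $H$ compactly generated such that
\begin{itemize}
\item[(M3)] every compact subset of $H$ lies in $\overline{f(S^n)}\Delta^n$ for some $n$;
\item[(M4)] $H=f(G)K$ for some compact set $K$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: we may assume that $\Delta$ is a ball about $0$ in a closed normal subgroup $V\cong\R^m$, for a conjugation-invariant Euclidean norm.}

The closed normal subgroup $A=\overline{\langle\Delta\rangle}$ is compactly generated, and its elements with relatively compact conjugacy class are dense. Let $P$ be the union of the compact normal subgroups of $A$. By results of Wu--Yu and Trofimov, in the form given in~\cite[Proposition 2.4 and Theorem 2.8]{Co}, the subgroup $P$ is closed, $A/P\cong\R^a\times\Z^b$, and some compact normal subgroup of $A$ is open in $P$. The last property implies that every compact subset of $P$ lies in a compact normal subgroup of $A$. As $A/P$ is compactly presented, $P$ is the normal closure of a compact set. So $P$ is compact. It is normal in $H$, and we divide by it.

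Now $A=\R^a\times\Z^b$ lies in $V=\R^{a+b}$, and the action of $H$ on $A$ extends linearly to $V$. It preserves the compact spanning set $\Delta$, and hence a Euclidean norm. Both $H$ and $V$ embed as closed subgroups in
$$(V\rtimes H)/\{(-v,v):v\in A\},$$
with $V$ normal. Replace $H$ by this group and $\Delta$ by a ball of $V$ containing it.

\emph{Step 2: we may assume in addition that (M3) holds.}

Put $\Lambda=(\overline{f(S)}\cup\overline{f(S)}^{\,-1})\Delta$. This is a compact symmetric set containing $1$, and
$$\Delta\subseteq\Lambda^2,\qquad \Lambda^n\subseteq\overline{f(S^n)}\Delta^{4n}.$$
Finitely many left translates of $S$ cover $S^n$, and finitely many translates of $\Delta$ cover any given power of $\Delta$. So finitely many left translates of $\Lambda$ cover $\Lambda^n$. These translates are closed, and those which contain $1$ lie in $\Lambda^2$. Thus for each $n$ there is an identity neighbourhood $U_n$ with
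\begin{equation}\label{germ:eq}
U_n\cap\Lambda^n\subseteq\Lambda^2.
\end{equation}

Consider the sets $U\cap\Lambda^2$, where $U$ is an identity neighbourhood of $H$. They form a base at $1$ for a group topology on $\langle\Lambda\rangle$: use~\eqref{germ:eq} with $n=4$ for products, and with $n=2k+2$ for conjugation by an element of $\Lambda^k$. By~\eqref{germ:eq} again, this topology agrees with the old one on each $\Lambda^n$. Hence $\langle\Lambda\rangle$ is locally compact and compactly generated, and each of its compact subsets lies in some $\Lambda^n$.

This group contains $V$ as a closed subgroup with its usual topology, and each $f(S^n)$ lies in a power of $\Lambda$. Replacing $H$ by $\langle\Lambda\rangle$ gives a model satisfying (M3).

\emph{Step 3: a quotient of this model satisfies (M4).}

Let $J=\overline{f(G)}$ and $Z=J\cap V$, so that $f(1)\in Z$. We have $JJ\subseteq J\Delta$ and $J^{-1}\subseteq J\Delta^2$, and $H=JV$ by (M3). In additive notation,
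$$Z+Z\subseteq Z+\Delta,\qquad -Z\subseteq Z+2\Delta,\qquad hZh^{-1}\subseteq Z+4\Delta\quad(h\in H).$$
Let $W$ be the subspace of all $w\in V$ such that $\langle w,\cdot\rangle$ is bounded on $Z$. It is normal in $H$, and $Z$ has bounded projection to $W$.

We claim that the projection $Z'$ of $Z$ to $W^\perp$ is coarsely dense. Let $c$ be the radius of $\Delta$. For each unit vector $\theta\in W^\perp$, the function $\langle\theta,\cdot\rangle$ is unbounded above on $Z'$. By compactness there is a finite set $F'\subseteq Z'$ on which each of these functions takes a value larger than $c+2$. Suppose that $u\in W^\perp$, $z\in Z'$, and that $r=|u-z|$ is large in terms of $F'$ and $c$. Then some $z'\in F'$ satisfies
$$|u-z-z'|^2\leq r^2-2(c+2)r+|z'|^2\leq(r-c-1)^2.$$
So some point of $Z'$ is within $r-1$ of $u$. Repeating this proves the claim.

It follows that $H=JV=J\Delta^kW$ for some $k$. Thus the composition $G\to H\to H/W$ satisfies (M4), as well as (M1) and (M3). To check (M2), suppose that $f(x)=e\cdot(v+w)$ with $e\in\overline{f(S^n)}$, $v\in n\Delta$ and $w\in W$. Then $v+w\in V\cap J^{-1}J\subseteq Z+3\Delta$, so $|w|$ is bounded in terms of $n$. Therefore $f(x)$ stays in a compact subset of $H$, and $x$ stays in a bounded set.
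\end{proof}

\begin{proof}[Proof of Theorem~\ref{lc:thm}]
Let $G$ be the isometry group of $Y$, fix $o\in Y$, and write $|g|=d(o,go)$. For large $\rho$, coarse properness shows that the generating set $S=\{g:|g|\leq\rho\}$ satisfies $S^2\subseteq FS$ with $F$ finite. Take the model of Proposition~\ref{model:prop}, enlarging $K$ to an identity neighbourhood whose interior satisfies (M4). Choose $\phi:H\to G$ with $h\in f(\phi(h))K$; we can take it to be constant on the sets of a countable Borel partition. Put $\ell(h)=|\phi(h)|$.

Let $K'\subseteq H$ be compact. If $h\in f(x)K'$, then $f(x^{-1}\phi(h))\in K'K^{-1}\Delta$. So $|x^{-1}\phi(h)|$ is bounded, and
\begin{equation}\label{length:eq}
\ell(h)=|x|+O(1),
\end{equation}
with a constant depending only on $K'$.

We claim that~\eqref{length:eq} also holds for $h\in K'f(x)K'$. By (M3), $h\in ef(x)\Delta^nK'$ for some $e\in\overline{f(S^n)}$, with $n$ depending only on $K'$. Choose $s\in S^n$ with $f(s)$ so close to $e$ that $ef(x)\in f(s)f(x)K$. Then $h\in f(sx)\Delta^{n+1}KK'$, and $|sx|$ differs from $|x|$ by at most $n\rho$. The claim follows.

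As $h^{-1}h'\in K^{-1}f(\phi(h)^{-1}\phi(h'))\Delta K$, there is $c>0$ such that
$$|\ell(h^{-1}h')-d(\phi(h)o,\phi(h')o)|\leq c\qquad(h,h'\in H).$$
Hence the formula $d_H(h,h')=\max\{\ell(h^{-1}h'),\ell(h'^{-1}h)\}+3c$, for $h\neq h'$, defines a left-invariant metric. Its bounded sets are the relatively compact ones, by (M2). The map $h\mapsto\phi(h)o$ changes distances by at most $4c$. Its image is coarsely dense because $|x^{-1}\phi(f(x))|$ is bounded.
\end{proof}

\section{Asymptotic cones of homogeneous spaces}

We need three results on growth.

\begin{thm}[{\cite[Theorem 2.3]{TT}}]\label{tt:thm}
For every $N$ there is $n_0$ with the following property. Let a group act transitively on a connected locally finite graph in which $|B(x,3n)|\leq N|B(x,n)|$ for some $n\geq n_0$. Then the group has a normal subgroup with finite orbits such that the quotient group is virtually nilpotent and acts faithfully, with finite stabilizers, on the set of these orbits.
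\end{thm}

\begin{thm}[Guivarc'h~\cite{Gu}, Jenkins~\cite{Je}]\label{gj:thm}
A connected Lie group of subexponential growth has polynomial growth, and its quotient by its solvable radical is compact.
\end{thm}

A metric is \emph{asymptotically geodesic} if for each $\epsilon>0$ there is $s$ such that any two points $x,y$ are joined by a chain with steps at most $s$ and total length at most $(1+\epsilon)d(x,y)$. The third result extends a theorem of Pansu~\cite{Pa}.

\begin{thm}[Breuillard~\cite{Br}]\label{br:thm}
A compactly generated locally compact group $H$ of polynomial growth is quasi-isometric to a simply connected nilpotent Lie group. Let $d$ be a left-invariant asymptotically geodesic metric on $H$ whose bounded sets are the relatively compact ones. Then, as $t\to\infty$, the spaces $(H,d/t,1)$ converge in the pointed Gromov--Hausdorff sense to a Carnot group with a subFinsler Carnot--Carath\'eodory metric.
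\end{thm}

\begin{prop}\label{poly:prop}
A compactly generated locally compact group $H$ with one separable asymptotic cone has polynomial growth.
\end{prop}

\begin{proof}
Let $S$ be a compact symmetric generating neighbourhood and $\mu$ a left Haar measure. By Lemma~\ref{cover:lem}, $\mu(S^{3n})\leq N\mu(S^n)$ for infinitely many $n$. The limit of $n^{-1}\log\mu(S^n)$, which exists by submultiplicativity up to a constant, must therefore vanish. So $H$ has subexponential growth.

Let $H^0$ be the identity component. The group $H$ acts transitively on a Cayley--Abels graph of $H/H^0$, with stabilizers which are open and compact modulo $H^0$ (see~\cite{CH}). One cone of this graph is a Lipschitz image of our separable cone. So Lemma~\ref{cover:lem} and Theorem~\ref{tt:thm} give a normal subgroup $H_1$ with $H/H_1$ virtually nilpotent. Being the kernel of the action on the set of its orbits, $H_1$ is closed. It has finite index in the stabilizer of a finite set of vertices, so it is open and $H_1/H^0$ is compact.

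By the Gleason--Yamabe theorem, $H_1$ has a largest compact normal subgroup, and the quotient is a Lie group with finitely many components. After dividing $H$ by this subgroup, we may assume that $H$ is a Lie group, that $H/H^0$ is virtually nilpotent, and that $H^0$ has no non-trivial compact normal subgroup. In particular, the nilradical of $H^0$ is simply connected.

We claim that all eigenvalues of each $\Ad(h)$ have modulus $1$. If not, then for some $h$ the eigenvalues of modulus larger than $1$ define a non-zero subalgebra $\mathfrak u$, consisting of ad-nilpotent elements. By Theorem~\ref{gj:thm} it lies in the solvable radical, and hence in the nilradical. So $U=\exp\mathfrak u$ is closed. If $K$ is a compact identity neighbourhood of $U$, the set $h^nKh^{-n}$ lies in $S^{O(n)}$ and has exponentially large Haar measure in $U$. It therefore contains exponentially many points $u$ with the sets $uS$ pairwise disjoint. This contradicts subexponential growth.

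Each irreducible complex constituent of $\Ad$ thus has bounded traces, and so is bounded by Burnside's theorem. A block triangular form now shows that $\|\Ad(h)\|$ is bounded on $S^n$ by a polynomial in $n$.

Fix a left-invariant Riemannian metric on $H^0$. We may take $S$ to be the union of its unit ball and a finite set. The group $H/H^0$ is finitely presented and has polynomial Dehn function. Hence each $g\in S^n\cap H^0$ is a product of polynomially many conjugates of elements of a fixed compact subset of $H^0$, by elements of polynomially bounded length. The bound on $\Ad$ shows that $g$ has polynomially bounded Riemannian length. By Theorem~\ref{gj:thm}, $\mu(S^n\cap H^0)$ grows polynomially. So does
$$\mu(S^n)\leq|S^nH^0/H^0|\cdot\mu(S^{2n}\cap H^0).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
By Lemma~\ref{cover:lem} and coboundedness, for some $r$ every ball of radius $3r$ is covered by finitely many balls of radius $r$. Since $Y$ is geodesic, it is coarsely proper. Let $(H,d_H)$ be given by Theorem~\ref{lc:thm}. As it is roughly isometric to a geodesic space, $d_H$ is asymptotically geodesic and quasi-isometric to a word metric. Proposition~\ref{poly:prop} shows that $H$ has polynomial growth, and Theorem~\ref{br:thm} gives both conclusions.
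\end{proof}

\section{Triangulated surfaces}

\begin{conv}
A \emph{surface} is obtained from finitely many oriented unit equilateral triangles by gluing some pairs of sides, compatibly with the orientations. It need not be simplicial. A set of triangles in a surface is regarded as a surface in its own right, by keeping the gluings of sides between them. The notation $\Sigma\setminus D$ refers to the triangles of $\Sigma$ which are not in $D$.
\end{conv}

The \emph{dual graph} of a surface has a vertex for each triangle and an edge for each gluing. The \emph{$k$-subdivision} cuts each triangle into $k^2$ equal ones, which we rescale to unit size.

\subsection{Flips}

Two distinct triangles glued along a side form a quadrilateral, and a \emph{flip} replaces that side by the other diagonal. It does not change the underlying topological surface, its vertices or its boundary sides. A \emph{round} is a possibly empty set of flips on pairwise disjoint pairs of triangles. Pairing the two old triangles of each quadrilateral with the two new ones gives a $3$-bilipschitz bijection of dual graphs.

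\begin{defn}
A \emph{matching} between surfaces $\Sigma,\Sigma'$ is a bijection between their boundary sides. Given a matching, we write $\Sigma\sim_M\Sigma'$ if $M$ rounds turn $\Sigma$ into a surface isomorphic to $\Sigma'$, by an orientation-preserving isomorphism inducing the matching.
\end{defn}

In that case we get a $3^M$-bilipschitz bijection of dual graphs. Rounds in different pieces of a surface can be performed at the same time. So if two surfaces are cut into corresponding pieces which are related by $\sim_M$, for matchings compatible with the gluings, then the surfaces are related by $\sim_M$, whatever the number of pieces.

\begin{lemma}\label{hatcher:lem}
For each $m$ there is $M$ with the following property. Let $\Sigma,\Sigma'$ be connected surfaces with at most $m$ triangles. If a matching is induced by an orientation-preserving homeomorphism taking the vertex set onto the vertex set, then $\Sigma\sim_M\Sigma'$.
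\end{lemma}

\begin{proof}
Any two triangulations of a compact connected surface with the same vertices are related by flips, up to isotopy~\cite{Ha}. There are only finitely many combinatorial possibilities for $\Sigma$, $\Sigma'$ and the matching.
\end{proof}

A \emph{standard disc} is a disc with $120$ triangles and $64$ boundary sides, and hence $29$ interior vertices. We will use two examples:
\begin{itemize}
\item the $2\times30$ parallelogram in the triangular tiling of the plane;
\item the fourfold cyclic cover of the $3\times5$ parallelogram, branched at an interior vertex.
\end{itemize}
By Lemma~\ref{hatcher:lem} there is $M_0$ such that $D\sim_{M_0}D'$ for all standard discs and all matchings respecting the cyclic orders.

\begin{lemma}\label{remove:lem}
For all $M,R$ there is $M'$ with the following property. Let $\Sigma\sim_M\Sigma'$ have vertex degrees at most $24$, and let $\phi$ be the associated bijection of dual graphs. Let $D,D'$ be standard discs embedded in the interiors of $\Sigma,\Sigma'$, with $d(\phi(D),D')\leq R$. Then $\Sigma\setminus D\sim_{M'}\Sigma'\setminus D'$, for the given matching extended by a matching of $\partial D$ with $\partial D'$ respecting the cyclic orders.
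\end{lemma}

\begin{proof}
Here ``bounded'' means bounded in terms of $M$ and $R$. Mark the triangles which meet $D$. Going through the rounds, call a flip \emph{late} if it involves a marked triangle, and mark both triangles that it creates. The number of marked triangles at most doubles in each round. So there are boundedly many late flips, and the marked triangles of $\Sigma'$ lie boundedly close to $\phi(D)$.

The other flips never use a triangle created by a late flip. We can therefore perform them first, in $M$ rounds. This gives a surface $\Sigma''$ in which the triangles meeting $D$ are untouched, and $\Sigma\setminus D\sim_M\Sigma''\setminus D$.

Choose a set $E'$ of boundedly many triangles of $\Sigma'$ which is connected in the dual graph and contains the marked triangles and all triangles meeting $D'$. Undoing the late flips turns $E'$ into a subsurface $E''$ of $\Sigma''$ and leaves its complement alone. Thus $E''$ and $E'$ triangulate the same connected surface with the same vertices, and they contain $D$ and $D'$, respectively, in their interiors.

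The two discs have the same numbers of boundary and interior vertices. So an orientation-preserving homeomorphism fixing the boundary of this surface takes $D$ to $D'$ and permutes the vertices. By Lemma~\ref{hatcher:lem}, boundedly many further rounds turn $E''\setminus D$ into $E'\setminus D'$.
\end{proof}

\subsection{Covers compatible with flips}

For a lattice $\Omega\subseteq\CC$ with Weierstrass functions $\wp$ and $\sigma$, put
$$\beta_\Omega(z)=\frac{\wp(3z)-\wp(z)}{\wp(2z)-\wp(z)}.$$
Note that $\beta_{c\Omega}(cz)=\beta_\Omega(z)$. The classical identity
$$\wp(u)-\wp(v)=-\frac{\sigma(u+v)\sigma(u-v)}{\sigma(u)^2\sigma(v)^2}$$
gives
$$\beta_\Omega(z)=\frac{\sigma(4z)\sigma(2z)^3}{\sigma(3z)^3\sigma(z)},\qquad
\beta_\Omega(z)-1=\frac{\sigma(5z)\sigma(z)^2}{\sigma(3z)^3}.$$
Hence $\beta_\Omega(0)=32/27$, and on $\CC/\Omega$ the values $0,1,\infty$ are taken precisely as follows:
$$\begin{array}{l|cccc}
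\text{exact order of the point}&2&3&4&5\\ \hline
\text{value}&0&\infty&0&1\\
\text{multiplicity}&4&3&1&1
\end{array}$$

Let $\zeta=e^{i\pi/3}$ and $\beta=\beta_{\Z[\zeta]}$. This function is invariant under all orientation-preserving symmetries of the triangular tiling. On every surface $\Sigma$ it therefore defines, triangle by triangle, a continuous map $\beta_\Sigma:\Sigma\to\PP^1$. Put
$$\mathcal O=\PP^1\setminus\{0,1,\infty\},\qquad \Sigma^\circ=\beta_\Sigma^{-1}(\mathcal O).$$
The removed points are vertices of the $60$-subdivision, and none of them is a vertex of $\Sigma$.

Let $\Gamma=\langle a,b\mid a^4,b^4,(ab)^4\rangle$ be the quotient of $\pi_1(\mathcal O,32/27)$ by the fourth powers of the three peripheral loops. It is a cocompact Fuchsian group, so it is residually finite and has exponential growth. Call a finite quotient $Q$ of $\Gamma$ \emph{admissible} if it is trivial, or if $a$, $b$ and $ab$ all have order $4$ in $Q$.

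\begin{defn}
Set $\lambda=60\cdot200$. For admissible $Q$, pull back the corresponding principal $Q$-cover of $\mathcal O$ to $\Sigma^\circ$. The surface $\Psi_Q\Sigma$ consists of the lifts of the triangles of the $\lambda$-subdivision of $\Sigma$, glued along their sides as in this cover.
\end{defn}

The group $Q$ acts on $\Psi_Q\Sigma$, and the quotient is the $\lambda$-subdivision. The map $\beta_\Sigma$ restricts to the same function on every side, so the covers over any two sides are canonically identified. Consequently, a matching between $\Sigma$ and $\Sigma'$ induces one between $\Psi_Q\Sigma$ and $\Psi_Q\Sigma'$, and $\Psi_Q$ commutes with gluing and with isomorphisms. The following is the key property of the construction.

\begin{prop}\label{lift:prop}
If $\Sigma\sim_M\Sigma'$, then $\Psi_Q\Sigma\sim_M\Psi_Q\Sigma'$ for the induced matching.
\end{prop}

\begin{proof}
By gluing, it suffices to treat $M=1$ when $\Sigma,\Sigma'$ are the two triangulations of a quadrilateral. Identify both affinely with $[0,1]^2$ and put
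$$b_\tau(x,y)=\beta_{\Z+\tau\Z}(x+y\tau).$$
The maps $\beta_\Sigma$ and $\beta_{\Sigma'}$ are $b_\zeta$ and $b_{\zeta^2}$, in some order. By the table, the set $b_\tau^{-1}(\mathcal O)=\Sigma^\circ$ does not depend on $\tau$. So the arc $\tau=e^{i\theta}$, for $\pi/3\leq\theta\leq2\pi/3$, gives a homotopy of maps $\Sigma^\circ\to\mathcal O$. Lifting the homotopy gives an isomorphism of the two covers. This isomorphism is the canonical identification over a boundary point $u\in\Sigma^\circ$ provided that the loop $\theta\mapsto b_\tau(u)$ is null-homotopic in $\mathcal O$. Let us check that it is.

At a corner the loop is constant. Let $u=(x,0)$ or $(x,1)$ with $0<x<1$, so that $b_\tau(u)=\beta_{\Z+\tau\Z}(x)$. For real $t\notin\Z$, the value $\wp(t)$ depends only on $q=e^{2\pi i\tau}$. It extends continuously to $q=0$, with value $\pi^2/\sin^2(\pi t)-\pi^2/3$. As $u\in\Sigma^\circ$, the points $x,2x,3x$ of $\R/\Z$ are non-zero and pairwise distinct up to sign. Their three $\wp$-values are therefore finite and distinct on the whole disc $|q|<1$, including at $q=0$. Since $\zeta^2=\zeta-1$, our arc gives a closed loop in this disc. Its image in $\mathcal O$ is thus null-homotopic.

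For $u=(0,y)$ or $(1,y)$ we have $b_\tau(u)=\beta_{\Z+(-1/\tau)\Z}(y)$. As $-1/\tau$ runs through the same arc backwards, the same argument applies.

We conclude that $\Psi_Q\Sigma$ and $\Psi_Q\Sigma'$ are the same cover, compatibly with the matching. This cover is tiled by the lifts of the $\lambda^2$ small squares, and the two triangulations use opposite diagonals in each of them. They differ by one round.
\end{proof}

Let $\hat t$ denote the surface made of a triangle $t$ and three more triangles glued to its sides.

\begin{lemma}\label{connected:lem}
If $v$ is a corner of $t$, then $\beta$ induces a surjection $\pi_1(\hat t^\circ,v)\to\Gamma$. In particular, $\Psi_Q\hat t$ is connected.
\end{lemma}

\begin{proof}
First, $\beta:(\CC/\Z[\zeta])^\circ\to\mathcal O$ is surjective on fundamental groups. Otherwise it would factor through a connected finite cover of $\mathcal O$ of degree $m>1$. By the table, that cover is unramified over $1$, so it is $w\mapsto w^m$. This is impossible, because $\beta$ has a simple zero.

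All vertices have the same image under $\beta$. So each path between vertices in the punctured tiled plane determines an element of $\Gamma$, which is unchanged by orientation-preserving symmetries of the tiling. We have just seen that every element of $\Gamma$ arises in this way.

Let $\Gamma_0$ be the image of $\pi_1(\hat t^\circ,v)$; by symmetry it does not depend on $t$ or $v$. Let $h$ be the element given by a path in $t^\circ$ from one corner to the next. This path and its two rotations show that $h$ normalizes $\Gamma_0$ and that $h^3\in\Gamma_0$. Any path between vertices is homotopic to a concatenation of paths each of which lies in some $\hat t^\circ$ and joins corners of $t$. Thus $\Gamma=\langle\Gamma_0,h\rangle$, and $\Gamma/\Gamma_0$ has order dividing $3$. Since $a^4=b^4=1$, this quotient is trivial.
\end{proof}

\section{Use of branched covers for asymptotic cones}

Call a closed connected surface \emph{good} if it is the $200$-subdivision of a surface in which every vertex has degree $6$ or $24$ and every triangle has three distinct vertices. An example is the torus $\mathbb T=\CC/600\Z[\zeta]$.

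If $T$ is good, then so is $\Psi_QT$. Indeed, it is connected by Lemma~\ref{connected:lem}, it is the $200$-subdivision of the lifted $60$-subdivision, and by the table the local monodromy at each removed point has order $1$ or $4$.

\begin{lemma}\label{disc:lem}
Let $p$ be a point of a good surface $T$. The unit ball about $p$ is isometric to a ball in the plane or in the Euclidean cone of angle $8\pi$. Moreover, there is an embedded standard disc $D$ with $B(p,1/4)\subseteq D\subseteq B(p,33)$.
\end{lemma}

\begin{proof}
In the coarse triangulation, $p$ has barycentric coordinate at least $1/3$ at some vertex $w$. The open star of $w$ then contains $B(p,50)$, since $200\sqrt3/6>50$. This star is isomorphic to the corresponding star in the tiled plane, or in its fourfold cover branched at $w$. This proves the first statement.

In the fine triangulation, choose a vertex $v$ at which $p$ has barycentric coordinate at least $1/3$. The star of $v$ contains $B(p,1/4)$, so it suffices to find a standard disc within distance $32$ of $v$ having $v$ as an interior vertex.

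If $v$ has degree $24$, take the fourfold cover of a $3\times5$ parallelogram, branched at $v$. Otherwise take a flat $2\times30$ parallelogram with $v$ at one end of its row of interior vertices. If $w$ has degree $24$, choose this parallelogram in the plane, pointing in a direction for which the image of $w$ is not an interior vertex, and lift it to the fourfold cover. One of any two opposite directions will do.
\end{proof}

Let $Q_1,Q_2,\dots$ be admissible groups and write $\Psi_k=\Psi_{Q_k}$. For a given $n$, define a tower of good surfaces by
$$T_n=\mathbb T,\qquad T_{k-1}=\Psi_kT_k\quad(1\leq k\leq n).$$
Let $X_n$ be the dual graph of $T_0$.

\begin{prop}\label{homog:prop}
The graph $X_n$ is $L$-bilipschitz homogeneous, for a constant $L$ independent of $n$ and of the groups $Q_k$.
\end{prop}

\begin{proof}
Let $p,p'$ be the centres of two triangles of $T_0$. Apply Lemma~\ref{disc:lem} to their images in each $T_k$, obtaining discs $D_k,D_k'$. Since $33/\lambda<1/4$, the disc $D_{k-1}$ lies in the interior of $\Psi_kD_k$, and likewise for $D'_{k-1}$. Put
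$$A_n=T_n\setminus D_n,\qquad A_{k-1}=\Psi_kD_k\setminus D_{k-1},$$
and define $A'_k$ in the same way. Let $R=120\lambda^2$, and let $M\geq M_0$ be given by Lemma~\ref{remove:lem} for $M_0$ and $R$.

By downward induction we will find matchings of $\partial D_k$ with $\partial D'_k$ which respect the cyclic orders and for which $A_k\sim_MA_k'$. On the part of $\partial A_k$ lying over $\partial D_{k+1}$, the matching will be the induced one. Along the way we allow ourselves to move $p'$ by automorphisms of $T_0$, which is harmless.

For $k=n$, apply Lemma~\ref{remove:lem} to the identity of $\mathbb T$, which has fewer than $R$ triangles.

Suppose that the matching at level $k\geq1$ has been chosen. Then $D_k\sim_{M_0}D_k'$, so $\Psi_kD_k\sim_{M_0}\Psi_kD'_k$ by Proposition~\ref{lift:prop}. Let $\phi$ be the associated bijection. The quotient of $\Psi_kD'_k$ by $Q_k$ is connected and has $R$ triangles. Hence some $g\in Q_k$ satisfies
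$$d(\phi(D_{k-1}),gD'_{k-1})\leq R$$
in the dual graph of $\Psi_kD'_k$. The element $g$ acts on $T_{k-1}$ over the identity of $T_k$, and it lifts to automorphisms of $T_{k-2},\dots,T_0$. Replace $p'$ and $D'_{k-1},\dots,D'_0$ by their images. This preserves the nesting of the discs and does not affect $D'_j$ or $A'_j$ for $j\geq k$. Lemma~\ref{remove:lem} now gives the matching at level $k-1$, with $A_{k-1}\sim_MA'_{k-1}$.

The surface $T_0$ is cut into the pieces
$$D_0,\quad A_0,\quad \Psi_1A_1,\quad \Psi_1\Psi_2A_2,\quad\dots,\quad\Psi_1\cdots\Psi_nA_n,$$
and also into the corresponding primed pieces. By Proposition~\ref{lift:prop}, corresponding pieces are related by $\sim_M$, and the matchings are compatible with the gluings by construction. We obtain a $3^M$-bilipschitz self-bijection of $X_n$ taking $D_0$ onto $D'_0$. To send the triangle of $p$ to that of $p'$, compose with a transposition of two triangles of $D'_0$. Such a transposition is $241$-bilipschitz, so $L=241\cdot3^M$ works.
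\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples:thm}]
Choose basepoints in the graphs $X_n$, and pass to a subsequence along which the ball of each radius about the basepoint stabilizes. The limit $X$ is an infinite connected cubic graph. By Proposition~\ref{homog:prop} and a diagonal argument, it is $L$-bilipschitz homogeneous. Each ball of $X$ is isometric to a ball of $X_n$ for arbitrarily large $n$. As vertex degrees are at most $24$, the graph $X_n$ is quasi-isometric to $T_0$ with universal constants. So it suffices to make estimates in $T_0$ which are uniform in $n$.

From now on, give $T_k$ the path metric in which its triangles have side $\lambda^k$. The projection $T_{k-1}\to T_k$ preserves lengths, and piecewise linear paths lift from any starting point. By Lemma~\ref{connected:lem}, each fibre lies in a connected union of at most $4\lambda^2|Q_k|$ triangles. Therefore the projection $\pi_k:T_0\to T_k$ satisfies
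\begin{equation}\label{proj:eq}
0\leq d(x,y)-d(\pi_kx,\pi_ky)\leq e_k,\qquad
e_k=\sum_{j\leq k,\ Q_j\neq1}4|Q_j|\lambda^{j+1}.
\end{equation}

(1) Fix an admissible $Q$ with $|Q|\geq\lambda^{\alpha-2}$, and write $m_k=|Q_1|\cdots|Q_k|$. Inductively, take $Q_k=Q$ if $m_{k-1}<\lambda^{(\alpha-2)k}$ and $Q_k=1$ otherwise. Then
$$\lambda^{(\alpha-2)k}\leq m_k\leq|Q|\lambda^{(\alpha-2)k},\qquad e_k=O(\lambda^k).$$
Over each triangle of $T_k$ lie $\lambda^{2k}m_k\asymp\lambda^{\alpha k}$ triangles of $T_0$. By~\eqref{proj:eq}, their union has diameter $O(\lambda^k)$. This gives the lower bound on the size of balls. A ball of radius $\lambda^k$ projects into boundedly many triangles of $T_k$, which gives the upper bound.

(2) We take $Q_k=1$ except along a sequence $k_1<k_2<\cdots$, chosen inductively. Given $k_i$, use residual finiteness to choose an admissible $Q_{k_i}$ into which the ball of radius $\lambda^{k_i}$ of $\Gamma$ injects. Then choose $k_{i+1}>k_i$ with $\lambda^{k_{i+1}-1}\geq i^3e_{k_i}$.

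Let $\nu_1,\nu_2\in{}^*\R$ be represented by the sequences $(ie_{k_i})$ and $(i^2e_{k_i})$. For $k=k_{i+1}-1$ we have $e_k=e_{k_i}$. By~\eqref{proj:eq} and Lemma~\ref{disc:lem}, every ball of radius $i^3e_{k_i}$ in $T_0$ maps onto a ball in the plane or in the cone of angle $8\pi$, with additive distortion at most $e_{k_i}$. That cone is bilipschitz to the plane. Hence $C(X,p,\nu)$ is bilipschitz to $\R^2$ for every $p$ and every $\nu\in[\nu_1,\nu_2]$.

By Lemma~\ref{connected:lem} there are two piecewise linear loops in $\hat t^\circ$, based at a corner of $t$, which represent $a$ and $b$. For $k=k_i$, they give loops of length $O(\lambda^k)$ at any vertex of $T_k$. Lift all words of length at most $\lambda^k$ in these loops to $T_0$, from a common starting point. Words representing different elements of $\Gamma$ have different endpoints already in $T_{k-1}$. So every ball in $T_0$ of a suitable radius $O(\lambda^{2k})$ contains at least $\exp(\gamma\lambda^k)$ vertices, where $\gamma>0$ depends only on $\Gamma$. Thus $X$ does not have polynomial growth. By Lemma~\ref{cover:lem}(2), it has a non-separable cone.
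\end{proof}

\begin{proof}[Proof of Corollary~\ref{benjamini:cor}]
Each graph $X$ in question has a separable cone; for the graphs of part (1), this holds because they are doubling. Suppose that $X$ is quasi-isometric to a space whose isometry group acts coboundedly. By the \v{S}varc--Milnor lemma, $X$ is quasi-isometric to a Cayley graph of that group, possibly of infinite degree. By Theorem~\ref{main:thm}, it is quasi-isometric to a simply connected nilpotent Lie group. Then $|B(x,r)|\asymp r^d$ for an integer $d$~\cite{Gu}, a contradiction.
\end{proof}

\begin{rem}
Our examples use maps with multiplicative constant larger than $1$. We do not know whether Theorem~\ref{main:thm} holds for spaces in which any point can be sent to any other by a rough isometry with a uniform additive constant.
\end{rem}

\end{document}
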